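\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[top=1.5in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\too}{\longrightarrow}
\newcommand{\mtoo}{\longmapsto}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\d}{\mathfrak{d}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\c}{\mathfrak{c}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
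\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\nU}{\overline{U}}
\newcommand{\nB}{\overline{B}}
\newcommand{\nuu}{\overline{\uu}}
\newcommand{\nn}{\overline{\n}}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\be}{\overline{\eta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{\mathrm{inv}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\codim}{codim}

\title[Whittaker reduction and Poisson transversals]{Whittaker reduction and Poisson transversals for factorizable Poisson--Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which factorizable Poisson--Lie structures on a complex semisimple group $G$ admit Whittaker reduction along a generalized Steinberg slice. We show that the reduced spaces are again Hamiltonian, and we find all of their symplectic leaves. For a class of structures that includes the standard one, we move the slice to a Poisson transversal in $G$, so that the reduction of any Hamiltonian space $M$ is realized as a Poisson transversal in $M$.
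\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The Whittaker reduction of a Hamiltonian space for a complex semisimple group $G$, which goes back to Kostant \cite{kos}, has two descriptions. It is a quotient by a unipotent group, and it is the preimage of a Slodowy slice under the moment map. The second description rests on the fact that Slodowy slices are Poisson transversals \cite{gan.gin, fre.mar}: they meet every symplectic leaf of the Lie algebra $\g$ transversally and symplectically. This paper concerns both descriptions when $G$ is a Poisson--Lie group and the moment map $\mu:M\too G$ is group-valued \cite{sts, lu:90, bur.cra}.

\subsection*{Reduction along multiplicative slices}
Extending a construction of Steinberg \cite{ste}, the papers \cite{he.lus, sev, mal, dua, nie} attach to a suitable Weyl group element $w$ a parabolic subgroup $P=LU$, a reductive subgroup $Z\subset L$, and a slice
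\[\Sigma=U_wZw\quad\subset\quad\Omega=UZwU\]
which is a cross-section for the conjugation action of $U$ on $\Omega$. Let $\c$ be the orthogonal complement of $\z$ in $\l$, and consider the maps
\[Q\coloneqq\mu^{-1}(\Omega)/U\xleftarrow{\ \ q\ \ }\mu^{-1}(\Omega)\xrightarrow{\ \ \jmath\ \ }M.\]
For the standard Poisson--Lie structure, the main theorem of B\u{a}libanu \cite{bal} equips $Q$ with a Poisson bracket such that
\begin{equation}
\label{whit}
q^*\{f_1,f_2\}_Q=\jmath^*\{F_1,F_2\}\qquad\text{for all $\c$-invariant $F_i$ with }\jmath^*F_i=q^*f_i.\tag{W}
\end{equation}
The same paper describes the symplectic leaves over an open dense subset $\Sigma^\circ$ of the slice, whose preimage is a clean Poisson--Dirac submanifold of $M$. This is weaker than being a Poisson transversal, and indeed $\Sigma$ is not one unless $w=1$ (Example \ref{nottransversal}).

Other Poisson--Lie structures have been studied when $M=G$. Sevostyanov \cite{sev} modifies the standard $r$-matrix by the Cayley transform of $w$. Malten \cite{mal} allows Belavin--Drinfeld triples supported on the roots of $L$, and the form of reduction he considers requires the same Cayley transform. In the quasi-Poisson setting, where there is no $r$-matrix, B\u{a}libanu and Mayrand \cite{bal.may} show that $Q$ is a Hamiltonian quasi-Poisson $Z$-manifold.

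\subsection*{Summary of results}
Up to conjugation, a factorizable $r$-matrix $R$ is given by a Belavin--Drinfeld triple, which is a partially defined map $\tau$ on the simple roots, together with an operator on the Cartan subalgebra. Write $\Delta_L$ for the set of simple roots of $L$. Our first result is Theorem \ref{main}.

\begin{theorem*}
Formula \eqref{whit} defines a Poisson bracket on $Q$ for every Hamiltonian space $M$ if and only if
\[\tau^{-1}(\Delta_L)\subset\Delta_L.\]
In this case $Q$ carries a Hamiltonian Poisson action of $Z$, whose $r$-matrix is the compression of $R$ to $\z$.
\end{theorem*}

There is no condition on the Cartan part of $R$, and there is no condition at all when $L$ is a torus. Proposition \ref{criterion} gives a necessary and sufficient criterion for $r$-matrices in arbitrary position relative to $\Sigma$, and Theorem \ref{leaves} computes the leaves and the rank of $Q$ at every point. Our second result, Theorem \ref{main2}, recovers the description of Whittaker reduction as a transversal.

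\begin{theorem*}
Suppose that $w$ fixes the roots of $L$, as in \cite{bal}, and that $R$ preserves $\c$. There are two explicit cross-sections $\Sigma_{\mathrm{I}}$ and $\Sigma_{\mathrm{II}}$ for the action of $U$ on $\Omega$ such that, for every Hamiltonian space $M$,
\begin{itemize}
\item $\mu^{-1}(\Sigma_{\mathrm{I}})$ is a clean Poisson--Dirac submanifold of $M$, and
\item $\mu^{-1}(\Sigma_{\mathrm{II}})$ is a Poisson transversal in $M$.
\end{itemize}
Both are isomorphic to $Q$ as Poisson manifolds. For the standard structure, $\Sigma_{\mathrm{I}}=\Sigma$ and $\Sigma_{\mathrm{II}}=k^{-1}\Sigma k$ for a single element $k\in U$.
\end{theorem*}

For the standard structure, this removes the restriction to $\Sigma^\circ$ in \cite{bal}, and it shows that a conjugate of $\Sigma$ has the same transversality property as a Slodowy slice. When $w$ is elliptic, the theorem applies to every Belavin--Drinfeld structure. We deduce in Corollary \ref{slodowy} that, near a unipotent element where it is strictly transverse, $\Sigma$ is Poisson isomorphic to the corresponding Slodowy slice. We do not decide whether transversal cross-sections exist when $R$ fails to preserve $\c$.

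\subsection*{Structure of the paper}
Section \ref{first} fixes conventions for $r$-matrices and moment maps. In Section \ref{second} we classify the structures that admit Whittaker reduction and we describe the reduced spaces. Section \ref{third} constructs the two cross-sections. The proofs do not use the results of \cite{bal}.

\section{Poisson actions of factorizable Poisson--Lie groups}
\label{first}
We review $r$-matrices in Section \ref{1.1}, moment maps in Section \ref{1.2}, and submanifolds of Poisson manifolds in Section \ref{1.3}. Throughout, $G$ is a connected complex semisimple group and $\kappa$ is the Killing form. Manifolds are complex, and functions are local and holomorphic. We write $\pi^\#\eta=\pi(\eta,\cdot)$.

\subsection{Factorizable $r$-matrices}
\label{1.1}
Give $\d=\g\oplus\g$ the form $\langle(x,y),(x',y')\rangle=\kappa(x,x')-\kappa(y,y')$. For a skew-symmetric operator $R$ on $\g$, set
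\[R_\pm=R\pm\tfrac12\qquad\text{and}\qquad\hat\zeta=(R_+\zeta,R_-\zeta)\in\d.\]
We call $R$ an \emph{$r$-matrix} if the Lagrangian subspace $\g^*\coloneqq\{\hat\zeta\mid\zeta\in\g\}$ is a subalgebra, and we denote by $G^*$ the corresponding connected subgroup of $G\times G$. The skew form
\[\omega(a,b)\coloneqq\kappa(Ra,b)\]
corresponds to an element $r\in\wedge^2\g$, and $r^L-r^R$ is a Poisson--Lie structure on $G$. The projection of $\d$ along $\g^*$ onto the diagonal copy of $\g$ is
\begin{equation}
\label{pr}
\pr(x,y)=\tfrac12(x+y)-R(x-y)=R_+y-R_-x,
\end{equation}
and it satisfies $\langle\eps,\hat\zeta\rangle=\kappa(\pr\eps,\zeta)$ for all $\eps\in\d$.

Fix opposite Borel subgroups $B$ and $\nB$, with common torus $T$, nilradicals $\n$ and $\nn$, and simple roots $\Delta$. Choose root vectors with $\kappa(e_\alpha,e_{-\alpha})=1$, so that $h_\alpha=[e_\alpha,e_{-\alpha}]$ is dual to $\alpha$. A \emph{Belavin--Drinfeld triple} is an isometric bijection $\tau:\Gamma_1\too\Gamma_2$ between subsets of $\Delta$ whose iterates eventually move each root out of $\Gamma_1$. It defines a nilpotent Lie algebra endomorphism $\theta$ of $\n$, which sends $e_\alpha$ to $e_{\tau\alpha}$ for $\alpha\in\Gamma_1$ and kills the other simple root vectors. Let $\theta^*$ be the adjoint endomorphism of $\nn$.

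An $r$-matrix is in \emph{Belavin--Drinfeld form} with triple $\tau$ if
\begin{equation}
\label{bd}
\g^*=\{(x,\theta x)\mid x\in\n\}\oplus\big(\g^*\cap(\t\oplus\t)\big)\oplus\{(\theta^*y,y)\mid y\in\nn\}.
\end{equation}
Every triple occurs, and every $r$-matrix is conjugate to one of this form \cite{bel.dri}. Such an $R$ preserves $\n$, $\t$, and $\nn$, and it acts on $\n$ by $\frac12+\theta+\theta^2+\cdots$. Bracketing $(e_\alpha,e_{\tau\alpha})$ with $(e_{-\alpha},e_{-\tau\alpha})$ gives
\begin{equation}
\label{cartan}
(h_\alpha,h_{\tau\alpha})\in\g^*,\qquad\text{that is,}\qquad R(h_\alpha-h_{\tau\alpha})=\tfrac12(h_\alpha+h_{\tau\alpha})
\end{equation}
for all $\alpha\in\Gamma_1$. The \emph{standard} $r$-matrix has $\Gamma_1=\emptyset$ and vanishes on $\t$.

\subsection{Moment maps}
\label{1.2}
The group $G\times G$ acts on $G$ by $(g_1,g_2)\cdot g=g_1gg_2^{-1}$, and $\eps=(a,b)\in\d$ generates the tangent vector $\eps\cdot g=ag-gb$. The stabilizers are Lagrangian, so as in \cite{abm} we can identify
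\[T_g^*G=\{(x,y)\in\d\mid x=\Ad_gy\},\qquad\lambda(\eps\cdot g)=\langle\lambda,\eps\rangle.\]
If $G$ acts on a manifold $M$, we write $\rho(\xi)$ for the velocity of $\exp(t\xi)\cdot m$, and $\rho^*:T^*_M\too\g$ for the transpose of $\rho$ with respect to $\kappa$. Any map $\mu:M\too G$ that is equivariant for conjugation satisfies $\rho^*\mu^*(x,y)=x-y$.

\begin{definition}
\label{ham}
A \emph{Hamiltonian $(G,R)$-space} is a Poisson manifold $(M,\pi)$ with an action of $G$ and an equivariant map $\mu:M\too G$ such that
\begin{enumerate}[label=(H\arabic*)]
\item the bivector $\pi_\inv(\eta,\eta')\coloneqq\pi(\eta,\eta')+\omega(\rho^*\eta,\rho^*\eta')$ is $G$-invariant, and
\item $\pi^\#\mu^*\lambda=\rho(\pr\lambda)$ for every covector $\lambda$ on $G$.
\end{enumerate}
\end{definition}

Condition (H1) says that the action is Poisson. Over the open $G^*$-orbit, the $1$-forms $\lambda$ for which $\pr\lambda$ is constant are the invariant forms of $G^*$. Therefore, up to the choice of left or right conventions, (H2) is the moment map condition of \cite{lu:90, bal} extended by continuity. By \eqref{pr} it is equivalent to
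\begin{equation}
\label{qp}
\pi_\inv^\#\mu^*(x,y)=\tfrac12\rho(x+y),
\end{equation}
and $\pi_\inv$ is the associated quasi-Poisson bivector \cite{akm, bur.cra}. Transposing (H2) gives
\begin{equation}
\label{dress}
\mu_*\pi^\#\eta=-\hat\zeta\cdot\mu(m)\qquad\text{for }\eta\in T_m^*M\text{ and }\zeta=\rho^*\eta.
\end{equation}

\begin{example}
\label{double}
The group $G$ is a Hamiltonian space with $\mu=\mathrm{id}$, for the Semenov-Tian-Shansky structure $\pi_R$ defined by (H2). A second example is the Heisenberg double $D=G\times G$ \cite{sts}. In the right trivialization its Poisson structure at $d\in D$ is $\pi^\#=\frac12(J+\Ad_dJ\Ad_d^{-1})$, where $J$ is $1$ on the diagonal and $-1$ on $\g^*$. It is Hamiltonian for diagonal left multiplication, with $\mu(g_1,g_2)=g_1g_2^{-1}$. Here the action is free and $\mu$ is surjective.
\end{example}

For $m\in M$ and $g=\mu(m)$, define
\[K_m\coloneqq\ker\pi^\#\cap\ker\rho^*=\ker\pi_\inv^\#\cap\ker\rho^*\qquad\text{and}\qquad\g^*_g\coloneqq\g^*\cap T_g^*G.\]
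The space $\g_g^*$ is both the stabilizer of $g$ in $\g^*$ and the conormal space of the orbit $G^*\cdot g$. The annihilator of $K$ is the distribution $\im\pi^\#+\rho(\g)$. It is integrable because it is the image of the anchor of a Lie algebroid \cite{lu:97}, and we call its leaves the \emph{$G$-leaves} of $M$. When $M=G$ they are the conjugacy classes, and the next lemma reduces to the description of symplectic leaves in \cite{eve.lu}.

\begin{lemma}
\label{kernel}
The map $\mu^*$ is injective on $\g_g^*$, and $\ker\pi_m^\#=K_m\oplus\mu^*\g_g^*$.
\end{lemma}
\begin{proof}
If $\hat\zeta\in\g_g^*$, then $\pi^\#\mu^*\hat\zeta=0$ by (H2), and $\rho^*\mu^*\hat\zeta=\zeta$. This gives injectivity and shows that the sum is direct. If $\pi^\#\eta=0$ and $\zeta=\rho^*\eta$, then $\hat\zeta\in\g_g^*$ by \eqref{dress}, and $\eta-\mu^*\hat\zeta$ lies in $K_m$.
\end{proof}

Definition \ref{ham} and Lemma \ref{kernel} apply without change to a subgroup $Z\subset G$ on whose Lie algebra $\kappa$ is nondegenerate, and to moment maps valued in a coset $Zw$ with $w$ normalizing $Z$.

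\subsection{Submanifolds of Poisson manifolds}
\label{1.3}
A submanifold $X$ of $(M,\pi)$ is \emph{Poisson--Dirac} if it has a Poisson structure $\pi_X$ whose graph consists of the pairs $(\pi^\#\eta,\eta_{\vert X})$ with $\pi^\#\eta\in T_X$. It is \emph{clean} if it also meets the symplectic leaves of $M$ cleanly, and then its leaves are the connected components of these intersections. It is a \emph{Poisson transversal} if $T_M=T_X\oplus\pi^\#(T_X^\circ)$ along $X$. The hypothesis of the following standard lemma is the splitting condition of \cite{cra.fer, bfm}.

\begin{lemma}
\label{split}
Let $\pi_X$ be a Poisson structure on a submanifold $X\subset M$. Suppose that every $1$-form on $X$ extends locally to a holomorphic section $\eta$ of $T^*_M$ along $X$ such that $\pi^\#\eta=\pi_X^\#(\eta_{\vert X})$. Then $(X,\pi_X)$ is a clean Poisson--Dirac submanifold. If moreover $\corank\pi\leq\corank\pi_X$ along $X$, it is a Poisson transversal.
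\end{lemma}
\begin{proof}
Suppose that $\pi^\#\eta'$ is tangent to $X$. For any $\eta$ as in the statement,
\[\eta(\pi^\#\eta')=-\eta'(\pi_X^\#\eta_{\vert X})=\eta(\pi_X^\#\eta'_{\vert X}),\]
so $\pi^\#\eta'=\pi_X^\#(\eta'_{\vert X})$. Hence $X$ is Poisson--Dirac, $\im\pi_X^\#=T_X\cap\im\pi^\#$, and $T_X\cap\pi^\#(T_X^\circ)=0$.

Hamiltonian vector fields on $X$ extend locally to vector fields $\pi^\#\eta$ on $M$, whose flows preserve the leaves of $M$. The germ $S_X$ of the leaf of $X$ at a point $m$ is therefore contained in the germ $S$ of the leaf of $M$. By the implicit function theorem, $X\cap S$ lies in a submanifold of dimension $\dim(T_mX\cap T_mS)=\dim S_X$. Thus $X\cap S=S_X$, and the intersection is clean.

Finally, restriction maps $\ker\pi^\#$ onto $\ker\pi_X^\#$, with kernel $T_X^\circ\cap\ker\pi^\#$. The inequality of coranks makes $\pi^\#$ injective on $T_X^\circ$, so that $\pi^\#(T_X^\circ)$ is a complement to $T_X$.
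\end{proof}

\section{Whittaker reduction}
\label{second}
We introduce the slices in Section \ref{2.1}, and in Section \ref{2.2} we isolate the three obstructions to reduction. The classification is proved in Section \ref{2.3}, and the symplectic leaves are described in Section \ref{2.4}.

\subsection{Multiplicative slices}
\label{2.1}
Let $P=LU$ be the standard parabolic subgroup attached to $\Delta_L\subset\Delta$, and let $\nU$ be the opposite unipotent radical. Let $w\in N_G(T)$ represent a Weyl group element with $w(\Delta_L)=\Delta_L$. Define
\[\c\coloneqq(1-w)Z(\l),\qquad\z\coloneqq\l\cap\c^\perp,\qquad\fa\coloneqq\uu\oplus\c,\qquad\m\coloneqq\uu\oplus\z=\fa^\perp.\]
The operator $w-1$ is invertible on $\c$. Subscripts will denote components in the decomposition $\g=\uu\oplus\z\oplus\c\oplus\nuu$. Let $Z\subset L$ be a closed subgroup with Lie algebra $\z$ which is normalized by $w$, and set
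\[U_w\coloneqq U\cap w\nU w^{-1},\qquad\Sigma\coloneqq U_wZw,\qquad\Omega\coloneqq UZwU=U_wZwU.\]
Our only assumption on these data is that conjugation gives an isomorphism
\begin{equation}
\label{cross}
U\times\Sigma\xrightarrow{\ \sim\ }\Omega.
\end{equation}

We call the slice \emph{untwisted} if $w$ fixes every root of $L$. In this case $\t\cap\z=\t^w$, and $\c$ is its orthogonal complement in $\t$. The slices of \cite{he.lus, sev, dua}, which are the ones used in \cite{bal}, are untwisted and satisfy \eqref{cross}. Elements that permute $\Delta_L$ nontrivially are allowed in \cite{mal, nie}.

Since $w^{-1}\Omega$ is contained in $\nU LU$, there is a morphism
\[\nu:\Omega\too Zw,\qquad u_1zwu_2\mtoo zw,\]
which is equivariant along the homomorphism $UZ\times UZ\too Z\times Z$. The variety $\Omega$ is an orbit of $UZ\times UZ$, so its conormal space at $g$ is
\[N_g=T_g^*G\cap(\fa\oplus\fa).\]

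\begin{lemma}
\label{conormal}
Let $g\in\Omega$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The map $N_g\too\c$ given by $(x,y)\mapsto(x-y)_\c$ is surjective, with kernel $N_g\cap(\uu\oplus\uu)$.
\item The map $(x,y)\mapsto x-y$ is injective on $N_g$, so $\Omega$ is transverse to the conjugacy classes.
\item A root vanishes on $\c$ if and only if it is a root of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g=u_1zwu_2$. Comparing $\l$-components in $\Ad_{u_1}^{-1}x=\Ad_{zw}\Ad_{u_2}y$ shows that $x_\c=wy_\c$ on $N_g$. For every $\gamma\in\c$ the pair $(\Ad_{u_1}w\gamma,\Ad_{u_2}^{-1}\gamma)$ lies in $N_g$, and (1) follows. If $x=y$, then by (1) $x$ is an element of $\uu$ fixed by $\Ad_g$. It vanishes because $U$ acts freely on $\Omega$, which proves (2).

Suppose that a root $\alpha$ of $\uu$ vanishes on $\c$. Its restriction to $Z(\l)$ is then nonzero and $w$-invariant, and the corresponding $Z(\l)$-weight space $E\subset\uu$ is stable under $\Ad_w$. The torus $\exp Z(\l)^w\subset Z$ acts on $E$ by arbitrary nonzero scalars, so some $zw$ fixes a nonzero vector of $E$. This again contradicts freeness.
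\end{proof}

Let $M$ be a Hamiltonian $(G,R)$-space. By Lemma \ref{conormal}, $Y\coloneqq\mu^{-1}(\Omega)$ is a submanifold with conormal spaces $\mu^*N_g$. By \eqref{cross}, the quotient $Q=Y/U$ is a manifold isomorphic to $\mu^{-1}(\Sigma)$. It has an action of $Z$, and $\nu\circ\mu$ descends to an equivariant map
\[\bmu:Q\too Zw.\]

Call a covector $\eta\in T_m^*M$ at a point $m\in Y$ \emph{admissible} if it annihilates $\rho(\fa)$, or equivalently if $\rho^*\eta\in\m$. Its restriction to $Y$ is then the pullback of a covector $\be$ on $Q$. By Lemma \ref{conormal}(1),
\begin{equation}
\label{lifts}
\eta\mtoo\be\quad\text{is surjective, with kernel}\quad\mu^*\big(N_g\cap(\uu\oplus\uu)\big).
\end{equation}

The differential of a $\c$-invariant lift, as in \eqref{whit}, is admissible along $Y$. Conversely, every admissible $\eta$ is such a differential. Indeed, Lemma \ref{conormal}(1) shows that $\rho$ embeds $\c$ into $T_mM/T_mY$, so near $m$ there is a submanifold containing $Y$ and complementary to the $\c$-orbits. We choose $f$ with $df=\be$ at $q(m)$, extend $q^*f$ to this submanifold with the differential prescribed by $\eta$, and then extend it $\c$-invariantly.

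\subsection{Obstructions to reduction}
\label{2.2}
We say that $R$ \emph{admits Whittaker reduction} along $\Sigma$ if, for every Hamiltonian $(G,R)$-space $M$, there is a Poisson bracket on $Q$ satisfying \eqref{whit}. By the preceding discussion, \eqref{whit} is equivalent to
\begin{equation}
\label{pointwise}
\pi_Q(\be,\be')=\pi(\eta,\eta')\qquad\text{for all admissible }\eta,\eta',
\end{equation}
so this bracket is unique. For $x\in\g$, write $\omega_x(a,b)\coloneqq\omega([x,a],b)+\omega(a,[x,b])$. Fix a basis $\{\gamma_i\}$ of $\c$, and for each $g\in\Omega$ choose $(x_i,y_i)\in N_g$ with $\kappa(x_i-y_i,\gamma_j)=\delta_{ij}$.

\begin{proposition}
\label{criterion}
An arbitrary $r$-matrix admits Whittaker reduction along $\Sigma$ if and only if the following conditions hold for all $g\in\Omega$ and all $a_1,a_2,a_3\in\m$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\omega(x-y,a_1)=0$ for every $(x,y)\in N_g\cap(\uu\oplus\uu)$;
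\item $\omega_x(a_1,a_2)=0$ for every $x\in\uu$;
\item $\sum_{\mathrm{cyc}}\sum_i\omega_{\gamma_i}(a_1,a_2)\,\omega(x_i-y_i,a_3)=0$, where the outer sum permutes $a_1,a_2,a_3$ cyclically.
\end{enumerate}
\end{proposition}
\begin{proof}
We compute three obstructions in turn. Each depends only on $g=\mu(m)$ and on the images of admissible covectors under $\rho^*$. On the Heisenberg double these take all values in $\Omega$ and in $\m$, so each condition is necessary as well as sufficient.

If $(x,y)\in N_g$ and $\eta$ is admissible, then (H2) and $\fa\perp\m$ give
\begin{equation}
\label{pairing}
\pi(\mu^*(x,y),\eta)=-\omega(x-y,\rho^*\eta).
\end{equation}
By \eqref{lifts}, condition (a) says that \eqref{pointwise} determines a bivector at $q(m)$ for each $m\in Y$. Translation by $u\in U$ preserves admissibility, the covector $\be$, and the bivector $\pi_\inv$, and it replaces $\rho^*\eta$ by $\Ad_u\rho^*\eta$. The bivector at $q(m)$ is therefore independent of $m$ exactly when the restriction of $\omega$ to $\m$ is $U$-invariant, which is (b).

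Assume (a) and (b), so that \eqref{whit} defines a holomorphic bracket. Let $F_1,F_2,F_3$ be $\c$-invariant lifts of $f_1,f_2,f_3$, and put $a_j=\rho^*dF_j$. The $\g$-valued functions $a_j$ are $\c$-equivariant and $\pi_\inv(dF_1,dF_2)$ is $\c$-invariant, so
\[\rho(\gamma)\{F_1,F_2\}=-\omega_\gamma(a_1,a_2)\qquad\text{for }\gamma\in\c.\]
It follows that
\[d\{F_1,F_2\}+\sum_i\omega_{\gamma_i}(a_1,a_2)\,\mu^*(x_i,y_i)\]
is an admissible covector over $d\{f_1,f_2\}_Q$. Pairing it with $dF_3$ and using \eqref{pairing}, we find along $Y$ that
\[q^*\{\{f_1,f_2\}_Q,f_3\}_Q=\{\{F_1,F_2\},F_3\}-\sum_i\omega_{\gamma_i}(a_1,a_2)\,\omega(x_i-y_i,a_3).\]
Since $M$ is Poisson, the Jacobi identity on $Q$ is condition (c).
\end{proof}

\subsection{The reduction theorem}
\label{2.3}
Define the compression of $R$ to $\z$ by $R_Z\zeta\coloneqq(R\zeta)_\z$. The Hamiltonian structure in the next proposition is the Poisson counterpart of the quasi-Poisson structure in \cite{bal.may}.

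\begin{proposition}
\label{residual}
Let $R$ be any $r$-matrix with $R(\uu)\subset\fa$. Then $R$ admits Whittaker reduction along $\Sigma$, the operator $R_Z$ is an $r$-matrix on $\z$, and $Q$ is a Hamiltonian $(Z,R_Z)$-space with moment map $\bmu$. The bivector $\pi_Q$ depends on $(\pi,R)$ only through $\pi_\inv$ and $R_Z$.
\end{proposition}
\begin{proof}
The hypothesis says that $\omega(\uu,\m)=0$. Since $[\fa,\m]\subset\uu$, all three conditions of Proposition \ref{criterion} hold.

By skew-symmetry $R(\m)\subset\p$. Therefore $\{\hat\zeta\mid\zeta\in\m\}$ is the intersection of $\g^*$ with the subalgebra $\{(a,b)\in\p\oplus\p\mid a-b\in\m\}$. Its image under the homomorphism $\p\oplus\p\too\z\oplus\z$ with kernel $\fa\oplus\fa$ is
\[\z^*\coloneqq\left\{\left(R_Z\zeta+\tfrac12\zeta,\,R_Z\zeta-\tfrac12\zeta\right)\mid\zeta\in\z\right\}.\]
Thus $\z^*$ is a subalgebra and $R_Z$ is an $r$-matrix.

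For admissible $\eta$ we have $\rho_Q^*\be=(\rho^*\eta)_\z$, and for $a,b\in\m$ we have $\omega(a,b)=\kappa(R_Za_\z,b_\z)$. Hence
\begin{equation}
\label{invariant}
\pi_{Q,\inv}(\be,\be')=\pi_Q(\be,\be')+\kappa(R_Z\rho_Q^*\be,\rho_Q^*\be')=\pi_\inv(\eta,\eta').
\end{equation}
This proves the last claim. It also proves (H1), because $Z$ preserves admissibility.

Let $\mu(m)=u_1zwu_2$, and let $(x,y)\in\z\oplus\z$ be a covector on $Zw$ at $zw$. The covector $\lambda=(\Ad_{u_1}x,\Ad_{u_2}^{-1}y)$ at $\mu(m)$ is congruent to $(x,y)$ modulo $\uu\oplus\uu$. Therefore it restricts to $\nu^*(x,y)$ on $\Omega$, and $\mu^*\lambda$ is an admissible covector over $\bmu^*(x,y)$. By \eqref{qp} and \eqref{invariant},
\[\pi_{Q,\inv}(\bmu^*(x,y),\be)=\pi_\inv(\mu^*\lambda,\eta)=\tfrac12\kappa(x+y,\rho_Q^*\be),\]
which is (H2) for $Q$.
\end{proof}

\begin{theorem}
\label{main}
An $r$-matrix in Belavin--Drinfeld form with triple $\tau$ admits Whittaker reduction along $\Sigma$ if and only if $\tau^{-1}(\Delta_L)\subset\Delta_L$. In this case, the reduction of every Hamiltonian $(G,R)$-space is a Hamiltonian $(Z,R_Z)$-space.
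\end{theorem}
\begin{proof}
If $\tau^{-1}(\Delta_L)\subset\Delta_L$, then $\theta$ preserves $\uu$. So does $R$, and Proposition \ref{residual} applies.

Conversely, suppose that $R$ admits Whittaker reduction and that $\beta=\tau\alpha\in\Delta_L$ for some $\alpha\notin\Delta_L$. Then $e_\alpha\in\uu$ and $e_{-\beta},h_\beta\in\z$, and
\[\omega(e_\alpha,e_{-\beta})=1,\qquad[e_\alpha,e_{-\beta}]=0.\]
For $h\in\t\cap\z$, condition (b) gives $0=\omega_{e_\alpha}(h,e_{-\beta})=-\alpha(h)$. Therefore $h_\alpha\in\c$, and in particular $\kappa(h_\alpha,h_\beta)=0$.

Now apply condition (c) at $g=w$ to the triple $(e_\alpha,e_{-\beta},h_\beta)$. We may take $(x_i,y_i)$ in $\c\oplus\c$, so that the elements $x_i-y_i$ form the basis of $\c$ dual to $\{\gamma_i\}$. Because $R$ preserves $\t$, two of the three cyclic terms vanish. Since $\omega_\gamma(e_\alpha,e_{-\beta})=\alpha(\gamma)$ for $\gamma\in\c$, what remains is
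\[0=\sum_i\alpha(\gamma_i)\,\omega(x_i-y_i,h_\beta)=\omega(h_\alpha,h_\beta).\]
On the other hand, \eqref{cartan} gives
\[\omega(h_\alpha,h_\beta)=\omega(h_\alpha-h_\beta,h_\beta)=\tfrac12\kappa(h_\alpha+h_\beta,h_\beta)=\tfrac12\kappa(h_\beta,h_\beta)\neq0,\]
a contradiction.
\end{proof}

\begin{example}
If $L=T$, as is the case for all elliptic $w$, then every $r$-matrix in Belavin--Drinfeld form admits Whittaker reduction. For $G=SL_4$ and the transposition $w=(14)$ we have $\Delta_L=\{\alpha_2\}$. Reduction exists for the triple $\alpha_2\mapsto\alpha_3$, and it fails for the Cremmer--Gervais triple $\alpha_1\mapsto\alpha_2\mapsto\alpha_3$.
\end{example}

\begin{remark}
If $R$ preserves $\uu$ and acts on $\c$ by the Cayley transform $\frac12(w+1)(w-1)^{-1}$, then $\pr(N_g)\subset\uu$. In this case $Y$ is coisotropic and any lifts can be used in \eqref{whit}, which accounts for the Cayley transform in \cite{sev, mal}. When $M=G$ the bivector $\pi_\inv$ does not depend on $R$, so by Proposition \ref{residual} the action of $R$ on $\c$ has no effect on the bracket of $\Sigma$.
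\end{remark}

\subsection{Symplectic leaves}
\label{2.4}
Assume that $R(\uu)\subset\fa$, and let $Z^*$ be the connected subgroup of $Z\times Z$ integrating $\z^*$.

\begin{theorem}
\label{leaves}
The symplectic leaves of $Q$ are the connected components of the intersections
\[q(\mathcal{L}\cap Y)\cap\bmu^{-1}(\O),\]
where $\mathcal{L}$ is a $G$-leaf of $M$ and $\O$ is a $Z^*$-orbit in $Zw$. For every $m\in Y$, with $g=\mu(m)$,
\[\corank_{q(m)}\pi_Q=\corank_m\pi-\codim_G(G^*\cdot g)+\codim_{Zw}(Z^*\cdot\nu(g)).\]
\end{theorem}
\begin{proof}
Covectors in $K_m$ are admissible, and we claim that $\eta\mapsto\be$ gives an isomorphism
\begin{equation}
\label{K}
K_m\xrightarrow{\ \sim\ }K_{q(m)}.
\end{equation}
It is injective by \eqref{lifts} and Lemma \ref{conormal}(2). For surjectivity, let $\eta$ be admissible with $\be\in K_{q(m)}$. Then $\zeta=\rho^*\eta$ lies in $\uu$. By \eqref{invariant} every admissible covector annihilates $\pi_\inv^\#\eta$, so $\pi_\inv^\#\eta=\rho(\xi)$ for some $\xi\in\fa$. Pairing with $\mu^*(x,y)$ and using \eqref{qp}, we obtain
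\[\kappa(\xi,x-y)=-\tfrac12\kappa(\zeta,x+y)\qquad\text{for all }(x,y)\in T_g^*G.\]
This says that $\lambda=(\xi+\frac12\zeta,\xi-\frac12\zeta)\in\fa\oplus\fa$ is orthogonal to the Lagrangian $T_g^*G$, so $\lambda\in N_g$. The covector $\eta-\mu^*\lambda$ is killed by both $\rho^*$ and $\pi_\inv^\#$, and it lies over $\be$. This proves the claim.

The corank formula now follows from Lemma \ref{kernel}, applied to $M$ and to $Q$. Since $\mathcal{L}$ is $G$-stable, it is transverse to $Y$, and by \eqref{K} the immersed submanifold $q(\mathcal{L}\cap Y)$ has conormal space $K_{q(m)}$. Lemma \ref{kernel} for $Q$ then says that this submanifold meets $\bmu^{-1}(\O)$ transversally, and that the tangent space of the intersection is $\im\pi_Q^\#$ at every point. These intersections partition $Q$, so their components are the leaves.
\end{proof}

\section{Poisson transversals}
\label{third}
In this section $R$ is in Belavin--Drinfeld form and satisfies
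\begin{equation}
\label{preserve}
R(\c)\subset\c.
\end{equation}
This holds for the standard $r$-matrix, and it is automatic when $w$ is elliptic because then $\c=\t$. In Section \ref{3.1} we construct cross-sections adapted to $G^*$, and in Section \ref{3.2} we compute the Poisson structures on their preimages. Section \ref{3.3} compares them with Slodowy slices.

\subsection{Cross-sections adapted to the dual group}
\label{3.1}
We begin with two consequences of \eqref{preserve}.

\begin{lemma}
\label{compatible}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A root $\alpha\in\Gamma_1$ lies in $\Delta_L$ if and only if $\tau\alpha$ does. Therefore $R$ preserves each of $\uu$, $\z$, $\c$, $\nuu$, and it admits Whittaker reduction.
\item For every $p\in L\nU$, the operator $x\mapsto(\Ad_p\theta x)_\uu$ is nilpotent on $\uu$, and the operator $\theta^*-\Ad_p$ is invertible on $\nuu$.
\end{enumerate}
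\end{lemma}
\begin{proof}
The operator $R$ preserves $\c$ and its orthogonal complement in $\t$. By \eqref{cartan}, the pair $((h_\alpha)_\c,(h_{\tau\alpha})_\c)$ then lies in the isotropic space $\g^*$, so its two entries have the same length. They belong to the real span of the coroots, where $\kappa$ is positive definite, so one vanishes exactly when the other does. Part (1) follows from Lemma \ref{conormal}(3).

Grade $\g$ by giving the roots in $\Delta_L$ degree $0$ and the other simple roots positive degrees, chosen so that $\deg\tau\alpha<\deg\alpha$ for $\alpha\in\Gamma_1\setminus\Delta_L$. Then $\theta$ strictly lowers degrees on $\uu$, and $\theta^*$ strictly lowers degrees on $\nuu$. Since $\Ad_p^{\pm1}$ does not raise degrees, (2) follows.
\end{proof}

Integrate $\theta$ to an endomorphism of $U$, and consider the subgroup
\[H\coloneqq\{(u,\theta(u))\mid u\in U\}\subset G^*,\]
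with Lie algebra $\h=\g^*\cap(\uu\oplus\uu)$. The map $u\mapsto\theta(u)^{-1}u$ is an automorphism of the variety $U$, whose inverse sends $v$ to the finite product $\cdots\theta^2(v)\theta(v)v$. Products of this kind are used in \cite{gsv, gek.vol} to build birational Poisson maps between Belavin--Drinfeld structures.

Given a point $g_0=nwk$ of $UwU$, with $n\in U_w$ and $k\in U$, define
\[H_0\coloneqq\{(u,\theta(u))\mid k\,\theta(u)^{-1}u\in U_w\}\qquad\text{and}\qquad\Sigma(g_0)\coloneqq H_0\cdot Zg_0.\]

\begin{lemma}
\label{section}
The map $(h,z)\mapsto h\cdot zg_0$ is an isomorphism from $H_0\times Z$ onto $\Sigma(g_0)$, and conjugation gives an isomorphism $U\times\Sigma(g_0)\cong\Omega$. If $\theta$ vanishes on $\uu$, then $\Sigma(g_0)=k^{-1}\Sigma k$.
\end{lemma}
\begin{proof}
For $h=(u,\theta(u))$, the element $h\cdot zg_0$ is the conjugate by $\theta(u)k^{-1}\in U$ of
\[\big(k\,\theta(u)^{-1}u\big)\,(znz^{-1})\,zw.\]
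Since $Z$ normalizes $U_w$, this expression defines an isomorphism $H_0\times Z\cong\Sigma$. All the claims now follow from \eqref{cross}.
\end{proof}

We use two base points. The \emph{base point of type I} is $g_0=w$, with $n=k=1$, and it defines the cross-section $\Sigma_{\mathrm{I}}$. A \emph{base point of type II} is an element $g_0=t\overline{u}$ as in the next lemma, and it defines a cross-section $\Sigma_{\mathrm{II}}$. Lower triangular representatives of Bruhat cells play a related role in the work of Sevostyanov \cite{sev:99}.

\begin{lemma}
\label{base}
Suppose that the slice is untwisted. There are $t\in T$ and $\overline{u}\in\nU$ with $t\overline{u}\in UwU$. If $\sigma$ is the restriction of $\Ad_{t^{-1}w}$ to $\z$, there is an element $s\in T\cap Z$ such that
\begin{equation}
\label{sigma}
\Ad_s\z^*=\{(a,b)\in\z\oplus\z\mid(a,\sigma b)\in\z^*\}.
\end{equation}
If $\Gamma_1\cap\Delta_L=\emptyset$, or if $G$ is simply laced, these choices can be made with $s=1$.
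\end{lemma}
\begin{proof}
The centralizer $L'$ of $\t^w$ is a connected reductive group containing $T$ and $w$. It has no roots in common with $L$, because the coroots of $L$ lie in $\t^w$. Choose a reduced word for $w$ in the simple reflections of $L'$ determined by $B\cap L'$, and multiply nontrivial elements of the corresponding negative root subgroups. The product $\overline{u}\in\nU\cap L'$ lies in the Bruhat cell $T(U\cap L')w(U\cap L')$, so $t\overline{u}\in(U\cap L')w(U\cap L')$ for some $t\in T$.

The automorphism $\sigma$ fixes $\t^w$ and multiplies each root vector $e_\beta$ of $\z$ by a scalar $\sigma_\beta$. Since $\tau$ has no cycles, there is an $s$ in the maximal torus of $[L,L]$ with
\[(\tau\alpha)(s)\,\alpha(s)^{-1}=\sigma_{\tau\alpha}^{-1}\qquad\text{for all }\alpha\in\Gamma_1\cap\Delta_L.\]
Then $\Ad_s\theta\Ad_s^{-1}=\sigma^{-1}\theta$ on $\n\cap\l$. Both sides of \eqref{sigma} decompose into three summands as in \eqref{bd}, and their first two summands agree. The third is determined by the first because both sides are Lagrangian.

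If $\Gamma_1\cap\Delta_L=\emptyset$, there is no condition on $s$. If $G$ is simply laced, the roots of $L'$ are strongly orthogonal to those of $L$, so the root subgroups of $L'$ centralize $\z$. Then $\Ad_t$ and $\Ad_w$ agree on $\z$, and $\sigma=1$.
\end{proof}

For the base point of type I we set $s=1$. The property shared by the two types is that $\g^*$ reproduces the action of $\Ad_s\z^*$ along $Zg_0$.

\begin{lemma}
\label{lift}
Let $g_0$ be a base point of either type. For $z\in Z$ and $(a,b)\in\Ad_s\z^*$ there is an element $\eps_0\in\g^*$, depending holomorphically on $(z,a,b)$, whose first entry lies in $a+\nuu$ and which satisfies
\[\eps_0\cdot zg_0=(a-\Ad_{zw}b)\,zg_0.\]
\end{lemma}
\begin{proof}
By Lemma \ref{compatible}(1), $\z^*$ is contained in $\g^*$, so in type I we take $\eps_0=(a,b)$. In type II, let $p=zt\overline{u}\in L\nU$. Then $\Ad_p\sigma b-\Ad_{zw}b$ lies in $\nuu$, so by Lemma \ref{compatible}(2) it equals $(\theta^*-\Ad_p)y$ for a unique $y\in\nuu$. The element $\eps_0=(a,\sigma b)+(\theta^*y,y)$ has the required properties.
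\end{proof}

\subsection{The reduction as a submanifold}
\label{3.2}
Let $M$ be a Hamiltonian $(G,R)$-space. By Lemma \ref{section}, the preimage $X=\mu^{-1}(\Sigma(g_0))$ is a submanifold on which $q$ restricts to an isomorphism $X\cong Q$.

\begin{theorem}
\label{main2}
Suppose that $R$ is in Belavin--Drinfeld form and preserves $\c$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The preimage $\mu^{-1}(\Sigma_{\mathrm{I}})$ is a clean Poisson--Dirac submanifold of $M$, and $q$ restricts to a Poisson isomorphism from it to $Q$.
\item If the slice is untwisted, then $\mu^{-1}(\Sigma_{\mathrm{II}})$ is a Poisson transversal in $M$, and $m\mapsto s^{-1}\cdot q(m)$ is a Poisson isomorphism from it to $Q$.
\end{enumerate}
In both cases, the leaves of $Q$ correspond to the connected components of the intersections of this submanifold with the leaves of $M$.
\end{theorem}
\begin{proof}
Let $\Sigma'=\Sigma(g_0)$ for a base point of either type, and let $X=\mu^{-1}(\Sigma')$. The Poisson structure $\pi^s\coloneqq s_*\pi_Q$ makes $Q$ a Hamiltonian $Z$-space for the $r$-matrix $R^s=\Ad_sR_Z\Ad_s^{-1}$, with the same invariant bivector and moment map as before. We check the hypothesis of Lemma \ref{split} for the pullback of $\pi^s$ to $X$.

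Fix $m\in X$ and write $g=\mu(m)=h\cdot zg_0$, so that $\nu(g)=zw$. By Lemma \ref{section},
\begin{equation}
\label{tangent}
T_g\Sigma'=V\oplus h_*T_{zg_0}(Zg_0),\qquad V\coloneqq\h_0\cdot g,
\end{equation}
where $\h_0\subset\h$ is the right translate of $T_hH_0$ to the identity. The map $\h_0\too V$ is bijective, and $V$ is the kernel of $\nu_*$ on $T_g\Sigma'$.

\emph{The Hamiltonian vector.} Let $\eta$ be an admissible covector at $m$, and set $\zeta=\rho^*\eta$. Since $R$ preserves $\fa$, formula \eqref{pairing} shows that $\pi^\#\eta$ is tangent to $Y$, and then \eqref{pointwise} shows that it projects to $\pi_Q^\#\be$. Because $T_Y=T_X\oplus\rho(\uu)$, there is a unique $\xi\in\m$ such that
\[\xi_\z=(R_Z-R^s)\zeta_\z\qquad\text{and}\qquad v\coloneqq\pi^\#\eta+\rho(\xi)\in T_mX.\]
The first equation gives $q_*v=(\pi^s)^\#\be$. We will find a covector $\lambda$ conormal to $\Sigma'$ with $\pr\lambda=\xi$. Then $\eta+\mu^*\lambda$ has the same restriction to $X$ as $\eta$, and (H2) gives $\pi^\#(\eta+\mu^*\lambda)=v$, as required.

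\emph{Construction of $\lambda$.} Let $\eps=\hat\zeta-(\xi,\xi)$. It lies in $\m\oplus\m$, and its component in $\z\oplus\z$ is
\[(a,b)=(R^s_+\zeta_\z,R^s_-\zeta_\z)\in\Ad_s\z^*.\]
By \eqref{dress}, the vector $\eps\cdot g=-\mu_*v$ is tangent to $\Sigma'$. By equivariance, its image under $\nu_*$ is $(a-\Ad_{zw}b)zw$. If $\eps_0$ is the element of Lemma \ref{lift}, then $(\Ad_h\eps_0)\cdot g$ lies in the second summand of \eqref{tangent} and has the same image under $\nu_*$. There is therefore a unique $\eps_1\in\h_0$ such that
\[\eps'\coloneqq\Ad_h\eps_0+\eps_1\in\g^*\qquad\text{satisfies}\qquad\eps'\cdot g=\eps\cdot g.\]
The difference $\lambda\coloneqq\eps'-\eps$ lies in $T_g^*G$, and $\pr\lambda=\xi$ because $\eps'$ and $\hat\zeta$ belong to $\g^*$.

\emph{The covector $\lambda$ is conormal.} The space $\h$ is orthogonal to $\eps'$ because $\g^*$ is isotropic, and it is orthogonal to $\eps$ because $\uu\perp\m$. Thus $\lambda$ vanishes on $V$. The second summand of \eqref{tangent} is generated by the elements $\Ad_h(x,0)$ with $x\in\z$, which are congruent to $(x,0)$ modulo $\uu\oplus0$. They are orthogonal to $\eps_1$, and
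\[\langle\eps',\Ad_h(x,0)\rangle=\langle\eps_0,(x,0)\rangle=\kappa(a,x)=\langle\eps,\Ad_h(x,0)\rangle.\]
So $\lambda$ vanishes on this summand as well.

The admissible covectors form a vector bundle which surjects onto $q^*T^*_Q$, and $\lambda$ depends holomorphically on $\eta$. Lemma \ref{split} now shows that $X$ is a clean Poisson--Dirac submanifold, identified by $q$ with $(Q,\pi^s)$. This proves everything except transversality in (2).

\emph{Transversality.} Let $g_0=t\overline{u}$ be of type II, and set $p=zg_0$. Since $h\in G^*$, Lemma \ref{kernel} together with \eqref{K} and \eqref{sigma} gives
\begin{align*}
\corank_m\pi&=\dim K_m+\dim\g_p^*,\\
\corank_{q(m)}\pi^s&=\dim K_m+\dim\{(a,b')\in\z^*\mid a=\Ad_{zt}b'\}.
\end{align*}
Let $(x,y)\in\g_p^*$, so that $x=\Ad_py$. Since $y_\uu=\theta x_\uu$ and $\Ad_p$ preserves $\l\oplus\nuu$, we have $x_\uu=(\Ad_p\theta x_\uu)_\uu$. Lemma \ref{compatible}(2) forces $x_\uu=y_\uu=0$. Comparing Levi components then gives
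\[x_\z=\Ad_{zt}y_\z\qquad\text{and}\qquad x_\c=y_\c.\]
The pair $(x_\z,y_\z)$ lies in $\z^*$, and the pair $(x_\c,y_\c)$ vanishes because it is a diagonal element of $\g^*$. If $(x_\z,y_\z)=0$, then $y\in\nuu$ and $\theta^*y=\Ad_py$, so $y=0$ by the same lemma. The map $(x,y)\mapsto(x_\z,y_\z)$ is therefore injective on $\g_p^*$, and $\corank_m\pi\leq\corank_{q(m)}\pi^s$. By Lemma \ref{split}, $X$ is a Poisson transversal.
\end{proof}

Taking $M=G$ shows that $\Sigma_{\mathrm{II}}$ is a Poisson transversal in $(G,\pi_R)$. The preimage of a Poisson transversal under any Poisson map is again a Poisson transversal \cite[Lemma 7]{fre.mar}, so Whittaker reduction extends to settings where there is no group action to divide by.

\begin{corollary}
Under the hypotheses of Theorem \ref{main2}\textup{(2)}, the preimage of $\Sigma_{\mathrm{II}}$ under any Poisson map $M\too(G,\pi_R)$ is a Poisson transversal. This applies in particular to $G^*$-valued moment maps whose infinitesimal action does not integrate.
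\end{corollary}

The following examples show why the slice has to be moved, and why \eqref{preserve} cannot simply be omitted.

\begin{example}
\label{nottransversal}
Let $R$ be standard and let $x$ be a nonzero element of the Lie algebra of $U_w$. The covector $(x,\Ad_w^{-1}x)$ is conormal to $\Sigma$ at $w$. It lies in $\n\oplus\nn\subset\g^*$, so it is killed by $\pi_R^\#$. Therefore $\Sigma$ itself is not a Poisson transversal.
\end{example}

\begin{example}
Suppose that $\lambda$ is conormal to $\Sigma$ at $w$, and that $\pr\lambda$ is nonzero and fixed by $\Ad_w$. In the Heisenberg double, $\pi^\#\mu^*\lambda$ is then nonzero and tangent to $\mu^{-1}(\Sigma)$, so this preimage is not Poisson--Dirac. This occurs in two cases where Theorem \ref{main} applies.
\begin{itemize}
\item Let $G=SL_2^3$ with the triple $\alpha_1\mapsto\alpha_2\mapsto\alpha_3$, and let $\Ad_we_{\pm\alpha_i}=-e_{\mp\alpha_i}$. For $x=e_{\alpha_1}-e_{\alpha_2}+e_{\alpha_3}$ and $\lambda=(x,\Ad_w^{-1}x)$, we get $\pr\lambda=e_{-\alpha_2}-e_{\alpha_2}$. Here \eqref{preserve} holds, and $\Sigma_{\mathrm{I}}$ cannot be replaced by $\Sigma$.
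\item Let $G=SL_3$ with the empty triple and $R_{\vert\t}\neq0$, and let $w$ be the longest element. For nonzero $y\in\c$ and $\lambda=(-y,y)$, we get $\pr\lambda=2Ry\in\t^w$. Here \eqref{preserve} fails.
\end{itemize}
\end{example}

\subsection{Comparison with Slodowy slices}
\label{3.3}
Let $R$ be standard. We use two known facts. First, all Poisson transversals of complementary dimension to a given symplectic leaf have isomorphic germs at their points of intersection with that leaf \cite{wei}. Second, the monodromy map of Boalch \cite[Appendix B]{boa} gives a biholomorphism $\varphi$ from a neighborhood of $0$ in $\g$ to a neighborhood of $1$ in $G$, which carries a nonzero multiple of the Kirillov--Kostant structure to $\pi_R$, and for which $\varphi(x)$ is conjugate to $\exp x$.

\begin{corollary}
\label{slodowy}
Let $\Sigma$ be an untwisted slice, equipped with the reduced Poisson structure. Suppose that $f\in\g$ is nilpotent, that $\exp f\in\Sigma$, and that the conjugacy class $\O$ of $\exp f$ has codimension $\dim\Sigma$. Then the germ of $\Sigma$ at $\exp f$ is Poisson isomorphic to the germ at $f$ of the Slodowy slice of $f$.
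\end{corollary}
\begin{proof}
By Theorem \ref{main2}, conjugation by $k^{-1}$ is a Poisson isomorphism from $\Sigma$ to the Poisson transversal $\Sigma_{\mathrm{II}}$. The leaf $S$ of $\pi_R$ through $k^{-1}(\exp f)k$ is contained in $\O$ and is transverse to $\Sigma_{\mathrm{II}}$, so it is open in $\O$. By Lemma \ref{kernel}, the points of $\O$ whose leaf is open in $\O$ are those of $\O\cap B\nB$. This set is connected because $\O$ is irreducible, so it equals $S$.

The identity lies in the closure of $\O$, so $S$ contains points $\varphi(x)$ with $x$ arbitrarily small. Since $\exp x\in\O$, such an $x$ is nilpotent and conjugate to $f$. The germ of $\Sigma$ is therefore isomorphic to the transverse structure of the adjoint orbit of $f$, for a multiple of the Kirillov--Kostant bracket. A dilation of $\g$ removes this multiple and preserves the orbit. The Slodowy slice is a Poisson transversal of complementary dimension to this orbit \cite{gan.gin}, which completes the proof.
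\end{proof}

\end{document}
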